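\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\tnrm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\Hi}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ou}{\omega_1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
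\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\con}{\subseteq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title[Few operators on every subspace]{Banach spaces with prescribed saturation and few operators on every subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every minimal Banach space $M$, for example $c_0$ or $\ell_p$, we construct an $M$-saturated space $\X$ with a Schauder basis of length $\ou$ such that every operator from a subspace of $\X$ into $\X$ is a multiple of the inclusion plus an operator with separable range. The space is arbitrarily $\ou$-distortable, and it is uniformly convex if $M$ is. This strengthens a theorem of Lopez-Abad and Todorcevic, in which $M=c_0$ and the remainder is $\ou$-singular. The construction works at every uncountable cardinal $\ka$ at which some weakly compactly generated space of density $\ka$ has few operators, and we characterize these cardinals. Under GCH, the regular ones are exactly those that are not J\'onsson. We also answer two questions of Lopez-Abad and Todorcevic on $\ou$-singular operators.
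\end{abstract}

\maketitle

\section{Introduction}
Non-separable Banach spaces with few operators have come from two directions. The first uses colorings of $\ou$. Shelah \cite{sh}, assuming $\diamondsuit$, and then Shelah and Stepr\=ans \cite{ss}, using the coloring of Todorcevic \cite{tod}, found non-separable spaces on which every operator is a multiple of the identity plus an operator with separable range. Wark made such spaces reflexive \cite{w1} and uniformly convex \cite{w2}; see also \cite{kr}. These theorems concern operators defined on the whole space. The second direction starts from the space of Gowers and Maurey \cite{gm}, and it controls subspaces as well. It was carried to $\ou$ by Argyros, Lopez-Abad and Todorcevic \cite{alt}, who built a non-separable reflexive space without infinite unconditional basic sequences.

Let us recall the terminology of \cite{lt}, extended to an arbitrary uncountable cardinal $\ka$. Subspaces are closed and operators are bounded. A space is \emph{$M$-saturated} if each of its infinite dimensional subspaces contains an isomorphic copy of $M$. It is \emph{$\ka$-hereditarily indecomposable} ($\ka$-HI) if it contains no topological direct sum of two subspaces of density $\ka$. It is \emph{arbitrarily $\ka$-distortable} if for every $C$ it has an equivalent norm $\tnrm{\cdot}$ such that the original unit sphere of each subspace of density $\ka$ contains $x,y$ with $\tnrm{x}\ge C\tnrm{y}$. An operator is \emph{$\ka$-singular} if it is bounded below on no subspace of density $\ka$.

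The work closest to ours is that of Lopez-Abad and Todorcevic \cite{lt}. They constructed a $c_0$-saturated, arbitrarily $\ou$-distortable space with a Schauder basis of length $\ou$, such that each operator from a subspace into the space is an $\ou$-singular perturbation of a multiple of the inclusion. They showed that the perturbation has separable range when the domain is the whole space. Here we obtain separable range for every domain, and we replace $c_0$ by any \emph{minimal} space, that is, any infinite dimensional space which embeds into all its infinite dimensional subspaces. Rigid non-separable spaces have also been obtained by forcing \cite{lt2}, but the three theorems below use no additional axioms. The scalars may be real or complex.

\begin{mainthm}\label{A}
Let $M$ be a minimal Banach space. There is a weakly compactly generated space $\X$ with a bimonotone Schauder basis of length $\ou$ such that:

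\noindent {\rm (a)} $\X$ is $M$-saturated.

\noindent {\rm (b)} For every subspace $X$ of $\X$, every operator $T:X\to\X$ has the form $T=\la i_{X,\X}+S$, where $i_{X,\X}$ is the inclusion and the range of $S$ is separable.

\noindent {\rm (c)} $\X$ is arbitrarily $\ou$-distortable.

\noindent {\rm (d)} $\X$ is reflexive if $M$ is reflexive, and it is uniformly convex if $M$ has an equivalent uniformly convex norm.
\end{mainthm}

The hypotheses on $M$ cannot be weakened, because (a) implies that $M$ is minimal and embeds into $\X$. For $M=\ell_2$ we get a non-separable, uniformly convex, $\ell_2$-saturated space with no uncountable unconditional basic sequence.

We also determine which cardinals can take the place of $\ou$. An \emph{algebra} on $\ka$ is a countable family of operations of finite positive arity, and a \emph{subalgebra} is a subset, possibly empty, closed under them. The algebra is a \emph{J\'onsson algebra} if it has no proper subalgebra of size $\ka$, and $\ka$ is a \emph{J\'onsson cardinal} if it carries no such algebra. By a \emph{mean} we understand a finitely supported probability measure. We call the algebra a \emph{convex J\'onsson algebra} if for every $A\con\ka$ of size $\ka$, every $\ga<\ka$ and every $\de>0$ there is a mean $\mu$ on $A$ such that
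$$\mu(R)<\de\quad\text{for every subalgebra $R$ with $\ga\notin R$.}$$
Such an algebra is clearly a J\'onsson algebra. In the next statement WLD stands for weakly Lindel\"of determined. This class contains all subspaces of weakly compactly generated spaces, and hence all reflexive spaces.

\begin{mainthm}\label{B}
The following are equivalent for an uncountable cardinal $\ka$.

\noindent {\rm (i)} $\ka$ has uncountable cofinality and carries a convex J\'onsson algebra.

\noindent {\rm (ii)} Theorem \ref{A} holds with $\ka$ in place of $\ou$ and ``of density less than $\ka$'' in place of ``separable''.

\noindent {\rm (iii)} There is a WLD space of density $\ka$ on which every operator is a multiple of the identity plus an operator whose range has density less than $\ka$.
\end{mainthm}

Every successor of a regular cardinal satisfies (i). Under GCH, a regular uncountable cardinal satisfies (i) if and only if it is not J\'onsson. If $0^\#$ does not exist, then every cardinal of uncountable cofinality satisfies (i). We have not been able to decide whether the word ``convex'' can be dropped from (i) in ZFC.

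Finally, in \cite[\S 3.3]{lt} it is asked whether the $\ou$-singular operators on a Banach space are closed under sums, and whether Ferenczi's description \cite{f1} of the operators on subspaces of complex hereditarily indecomposable spaces has an analogue at $\ou$. Both answers are negative.

\begin{mainthm}\label{C}
{\rm (a)} There are two $\ou$-singular operators on a uniformly convex space whose sum is not $\ou$-singular.

\noindent {\rm (b)} There are a complex $\ou$-HI space $\Y$, a subspace $Y$ and an operator $T:Y\to\Y$ such that $T-\la i_{Y,\Y}$ is $\ou$-singular for no $\la\in\mathbb C$.
\end{mainthm}

Unlike the norms of \cite{alt,lt}, ours is not defined by a Tsirelson-type recursion. The space $\X$ is the diagonal of a sum of renormings of $\ell_2(\ka)$, in the manner of \cite{dfjp}. The idea of letting later parts of a functional identify its earlier parts is due to Maurey and Rosenthal \cite{mr}, and it is implemented by colorings of $\ou$ in \cite{ss,alt}. The use of interpolation to obtain uniform convexity follows \cite{cr,f2,w2}. The main new step is Lemma \ref{coding}, which combines Pt\'ak's lemma with the well-foundedness of the ordinals.

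\section{Definition of the space $\X$}
In this section and the next, $\ka$ is a cardinal of uncountable cofinality and $(F_k)_{k\in\N}$ is an algebra on $\ka$, where $\N=\{1,2,\dots\}$ and $F_k$ has arity $a_k$. Put
$$h_m(S)=S\cup\bigcup_{k\le m}F_k[S^{a_k}].$$
Adding all term operations does not change the subalgebras. So we assume that the subalgebra generated by $S$ is $\bigcup_m h_m(S)$.

Let $\Hi$ be the complex Hilbert space $\ell_2(\ka)$, with unit vectors $(e_\xi)_{\xi<\ka}$ and coordinate projections $P_S$. For $s,t\con\ka$ we write $s<t$ if each element of $s$ is below each element of $t$. A sequence $(x_i)$ in $\Hi$ is a \emph{block sequence} if $\supp x_i<\supp x_k$ whenever $i<k$. Note that infinite supports are allowed.

\begin{definition}
Let $H\con\ka$ be finite and $m\in\N$. An \emph{$m$-embedding} of $H$ is a strictly increasing map $\pi:H\to\ka$ such that
$$\pi(F_k(\xi_1,\dots,\xi_{a_k}))=F_k(\pi\xi_1,\dots,\pi\xi_{a_k})$$
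whenever $k\le m$ and $\xi_1,\dots,\xi_{a_k},F_k(\xi_1,\dots,\xi_{a_k})\in H$. For a vector $\phi$ supported in $H$, let $\pi\phi=\sum_{\xi\in H}\phi(\xi)e_{\pi\xi}$. If moreover $\nrm{\phi}_2\le1$ and the coordinates of $\phi$ are in $\mathbb Q+i\mathbb Q$, we call
$$K(H,m,\phi)=\{P_I\pi\phi:\text{$\pi$ an $m$-embedding of $H$, $I$ an interval}\}\cup\{e_\xi:\xi<\ka\}$$
a \emph{class}.
\end{definition}

A class lies in the unit ball of $\Hi$ and is closed under restriction to intervals. It depends only on the isomorphism type of the ordered set $H$ equipped with $\phi$ and with the partial operations induced by $F_1,\dots,F_m$. Hence there are only countably many classes. We list them as $(K_j)_{j\in\N}$, in such a way that each class occupies arbitrarily long runs of consecutive indices.

Fix $4/3\le p_1<p_2<\dots<3/2$, and define $q_j$ by $2/q_j=1/p_j+1/2$. The numbers $1/q_j$ decrease strictly and lie in $(7/12,5/8]$. Put $n_0=2$ and choose integers $n_j$ with
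\begin{equation}\label{growth}
n_j^{1/q_j-1/q_{j+1}}\ge 4^jn_{j-1}\qquad(j\in\N).
\end{equation}
The exponent is less than $1/24$, so $(n_j)$ is increasing and $n_j\ge2^{24(j+1)}$ for $j\in\N$. Fix also a Banach space $E$ with a normalized $1$-unconditional basis, regarded as a space of scalar sequences.

\begin{definition}
For $x\in\Hi$ and $j\in\N$ let
$$|x|_j=\max\Big\{\nrm{x}_2,\ \sup\Big(\sum_{l=1}^d|\ip{x}{\psi_l}|^{p_j}\Big)^{1/p_j}\Big\},$$
where the supremum runs over the block sequences $(\psi_l)_{l=1}^d$ in $K_j$ with $d\le n_j$. This is an equivalent norm on $\Hi$. Let $[\,\cdot\,]_j$ be the norm of the complex interpolation space $[(\Hi,|\cdot|_j),(\Hi,\nrm{\cdot}_2)]_{1/2}$, and put
$$N_j(x)=2^{-j}[x]_j,\qquad \nrm{x}=\big\|(N_j(x))_{j\in\N}\big\|_E.$$
The vectors $x\in\Hi$ with $(N_j(x))_j\in E$ form a Banach space, namely the diagonal of
$$\Z=\Big(\bigoplus_{j\in\N}(\Hi,N_j)\Big)_E.$$
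We define $\X$ to be the closure of $c_{00}(\ka)$ in this diagonal.
\end{definition}

For real scalars one keeps these norms and takes the closure of the real vectors of $c_{00}(\ka)$. The proofs are the same in both cases.

We need only the basic facts on complex interpolation \cite[Theorems 4.1.2, 4.2.1 and 5.1.2]{bl}. If a linear map has norm at most $c_i$ from $A_i$ to $B_i$ for $i=0,1$, then it has norm at most $\sqrt{c_0c_1}$ from $[A_0,A_1]_{1/2}$ to $[B_0,B_1]_{1/2}$. Moreover $[A,A]_{1/2}=A$ and $[\ell_p^n(A_0),\ell_2^n(A_1)]_{1/2}=\ell_q^n([A_0,A_1]_{1/2})$ isometrically, where $1\le p\le\infty$ and $2/q=1/p+1/2$.

\begin{proposition}\label{norms}
Let $j\in\N$ and $x,y\in\Hi$.

\noindent {\rm (a)} $\nrm{x}_2\le[x]_j\le(|x|_j\nrm{x}_2)^{1/2}\le\min\{n_j\nrm{x}_2,\nrm{x}_{4/3}\}$, and $[P_Ix]_j\le[x]_j$ for every interval $I$.

\noindent {\rm (b)} $[x+y]_j^4+[x-y]_j^4\le8([x]_j^4+[y]_j^4)$.

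\noindent {\rm (c)} $\sum_{l=1}^d|\ip{x}{\psi_l}|\le d^{1-1/q_j}[x]_j$ for every block sequence $(\psi_l)_{l=1}^d$ in $K_j$ with $d\le n_j$.

\noindent {\rm (d)} $[\sum_{i=1}^nz_i]_j\le2(\sum_{i=1}^n[z_i]_j^{q_j})^{1/q_j}$ for every block sequence $(z_i)_{i=1}^n$ in $\Hi$.
\end{proposition}

\begin{proof}
Write $p=p_j$. From $|\ip{x}{\psi_l}|\le\nrm{P_{\supp\psi_l}x}_2$ we get $\nrm{x}_2\le|x|_j\le\min\{n_j\nrm{x}_2,\nrm{x}_{4/3}\}$. Also $|P_Ix|_j\le|x|_j$. Now (a) follows by interpolating the identity, the map $\la\mapsto\la x$, and $P_I$.

The map $(x,y)\mapsto(x+y,x-y)$ has norm at most $2$ on $\ell_\infty^2(\Hi,|\cdot|_j)$ and norm $\sqrt2$ on $\ell_2^2(\Hi)$. So it has norm at most $2^{3/4}$ on $\ell_4^2(\Hi,[\,\cdot\,]_j)$, which is (b).

If $|\theta_l|=1$, the functional $\sum_l\theta_l\ip{\cdot}{\psi_l}$ has norm at most $d^{1-1/p}$ for $|\cdot|_j$ and at most $d^{1/2}$ for $\nrm{\cdot}_2$. This gives (c).

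For (d), put $z=\sum_iz_i$. Given a block sequence $(\psi_l)_{l=1}^d$ in $K_j$ with $d\le n_j$, let $J_l$ be the set of those $i$ for which $\supp z_i$ meets $\supp\psi_l$. If $i\in J_a\cap J_b\cap J_c$ and $a<b<c$, then $\supp\psi_b$ lies between two points of $\supp z_i$, so $J_b=\{i\}$. Therefore
\begin{equation}\label{two}
\text{each $i$ belongs to $J_l$ for at most two $l$ with $|J_l|\ge2$.}
\end{equation}
The indices $l$ with $J_l=\{i\}$ contribute at most $|z_i|_j^p$ to $\sum_l|\ip{z}{\psi_l}|^p$. For the other indices we use
$$|\ip{z}{\psi_l}|^p\le\Big(\sum_{i\in J_l}\nrm{z_i}_2^2\Big)^{p/2}\le\sum_{i\in J_l}|z_i|_j^p.$$
As also $\nrm{z}_2^p\le\sum_i|z_i|_j^p$, we get $|z|_j^p\le3\sum_i|z_i|_j^p$, for every block sequence. Let $I_i$ be the smallest interval containing $\supp z_i$. The map $(y_i)_i\mapsto\sum_iP_{I_i}y_i$ then has norm at most $3$ from $\ell_p^n(\Hi,|\cdot|_j)$ to $(\Hi,|\cdot|_j)$, and norm at most $1$ from $\ell_2^n(\Hi)$ to $\Hi$. Interpolation gives (d).
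\end{proof}

\begin{remark}\label{basic}
(a) We have $\frac12\nrm{x}_2\le\sup_jN_j(x)\le\nrm{x}\le\sum_jN_j(x)\le\nrm{x}_{4/3}$. Thus $\X$ has density $\ka$. It contains a dense continuous image of the reflexive space $\ell_{4/3}(\ka)$, so it is weakly compactly generated.

\noindent (b) The projections on intervals are contractions, so $(e_\xi)_{\xi<\ka}$ is a bimonotone transfinite Schauder basis of $\X$.

\noindent (c) If $E$ is reflexive, then so are $\Z$ and $\X$. By Proposition \ref{norms}(b), the norms $N_j$ have a common modulus of uniform convexity. Day \cite{day} proved that an $E$-sum of such spaces is uniformly convex whenever $E$ is. So in that case $\Z$ and $\X$ are uniformly convex.
\end{remark}

\subsection{Convex J\'onsson algebras and the coding}
We begin with the example needed for Theorem \ref{A}. Recall that $\ka\not\to[\ka]^2_\ka$ means that some coloring $c:[\ka]^2\to\ka$ takes all its values on the pairs of every set of size $\ka$. By \cite{tod}, this holds for $\ou$, and more generally for every successor of a regular cardinal.

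\begin{proposition}\label{pairs}
If $\ka\not\to[\ka]^2_\ka$, then $\ka$ carries a convex J\'onsson algebra.
\end{proposition}

\begin{proof}
Regard the coloring $c$ as a binary operation, with $c(\xi,\xi)=\xi$. Fix $A$, $\ga$ and $\de$. No subset of $A$ of size $\ka$ avoids the color $\ga$. So the Erd\H os--Dushnik--Miller theorem $\ka\to(\ka,\omega)^2$ gives an infinite $B\con A$ all of whose pairs have color $\ga$. A subalgebra omitting $\ga$ contains at most one point of $B$. Take the uniform mean on a finite subset of $B$ with more than $1/\de$ points.
\end{proof}

Let $\mathcal R_\ga$ be the set of subalgebras omitting $\ga$. It is a compact subset of $\{0,1\}^\ka$. Let $\mathcal C_\ga$ be its closed convex hull in $[0,1]^\ka$, and note that $0\in\mathcal C_\ga$.

\begin{lemma}\label{convex}
The following are equivalent.

\noindent {\rm (a)} The algebra is a convex J\'onsson algebra.

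\noindent {\rm (b)} For every $\ga<\ka$, every $g\in\mathcal C_\ga$ has support of size less than $\ka$.

\noindent {\rm (c)} Let $(s_\al)_{\al\in A}$ be $\ka$ many pairwise disjoint finite subsets of $\ka$, let $H\con\ka$ be finite, and let $\de>0$. Then there is a mean $\mu$ on $A$, with all atoms less than $\de$, such that every subalgebra $R$ with $\mu\{\al:s_\al\cap R\ne\emptyset\}\ge\de$ contains $H$.
\end{lemma}

\begin{proof}
Clearly (c) implies (a). If (b) fails, then, since $\cf\ka>\omega$, some $g\in\mathcal C_\ga$ is at least $2\de>0$ on a set $A$ of size $\ka$. A mean $\mu$ on $A$ with $\mu(R)<\de$ for all $R\in\mathcal R_\ga$ would satisfy $\int g\,d\mu\le\de$. So (a) fails.

Assume (b), and fix the data in (c). Let $Q\con\R^A$ consist of the functions
$$q(\al)=\sum_{\ga\in H}\sum_{\xi\in s_\al}g_\ga(\xi),\qquad g_\ga\in\mathcal C_\ga.$$
This set is compact and convex. By (b), each of its members vanishes somewhere, so $Q$ is disjoint from the closed convex set $[\de,\infty)^A$. The Hahn--Banach theorem gives a finitely supported functional $\mu$ whose maximum on $Q$ is less than its infimum on $[\de,\infty)^A$. Necessarily $\mu\ge0$ and $\mu\neq0$, so we may normalize it to be a mean. Then $\int q\,d\mu<\de$ for all $q\in Q$. If a subalgebra $R$ omits some $\ga\in H$, take $g_\ga=1_R$ and the other functions zero. This gives $\mu\{\al:s_\al\cap R\ne\emptyset\}<\de$.

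Repeating the argument on the unused indices, we find any finite number of disjointly supported means with this property. Their average has it too, and its atoms can be made less than $\de$.
\end{proof}

From here to the end of Section 3 we assume that $(F_k)$ is a convex J\'onsson algebra. Given vectors $(x_\al)_{\al\in A}$ and a mean $\nu$ on $A$, we write
$$x^\nu=\sum_{\al\in A}\nu(\al)^{1/2}x_\al.$$
If $x_\al$ and $y_\al$ are supported in $t_\al$, and the sets $t_\al$ are pairwise disjoint, then $\ip{x^\nu}{y^\nu}=\sum_\al\nu(\al)\ip{x_\al}{y_\al}$. In particular, $x^\nu$ and $y^\nu$ are orthogonal if each pair $x_\al,y_\al$ is. The next lemma chooses $\nu$ so that this almost persists when one of the two vectors is moved by an embedding.

We use Pt\'ak's lemma \cite{ptak} in the following form. Let $\mathcal F$ be a family of finite subsets of $\N$, closed under subsets, such that no infinite set has all its finite subsets in $\mathcal F$. Then for every $\vep>0$ there is a mean on $\N$ giving mass less than $\vep$ to each member of $\mathcal F$.

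\begin{lemma}\label{coding}
Let $(s_\al)_{\al\in A}$ be $\ka$ many pairwise disjoint non-empty finite subsets of $\ka$. Let $x_\al,f_\al$ be vectors in the unit ball of $\Hi$, supported in $s_\al$, with $|\ip{x_\al}{f_\al}|\le\eta$. For every $\vep>0$ there are a mean $\nu$ on $A$, a finite set $H\supseteq\supp f^\nu$ and $m\in\N$ such that $\nrm{x^\nu}_\infty\le\vep$ and
$$|\ip{x^\nu}{P_I\pi f^\nu}|\le\eta+6\vep$$
for every $m$-embedding $\pi$ of $H$ and every interval $I$.
\end{lemma}

\begin{proof}
Put $H_0=\emptyset$. For $i\in\N$ we choose a mean $\mu_i$ on $A$, an integer $m_i$ and a finite set $H_i$. Writing $u_i=x^{\mu_i}$, $v_i=f^{\mu_i}$ and $S_i=\bigcup\{s_\al:\mu_i(\al)>0\}$, we require:

\noindent (i) $H_{i-1}<S_i$.

\noindent (ii) $\nrm{u_i}_\infty,\nrm{v_i}_\infty\le\de_i$, where $\de_i=2^{-i}\vep/(1+|H_{i-1}|)$.

\noindent (iii) If $S\con S_i$ and $\max\{\nrm{P_Su_i}_2,\nrm{P_Sv_i}_2\}\ge\vep$, then $H_{i-1}\con h_{m_i}(S)$.

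\noindent (iv) $H_i=H_{i-1}\cup h_{m_i}(S_i)$.

To find $\mu_i$, apply Lemma \ref{convex}(c) to $H_{i-1}$, to $\de_i^2$, and to the $\ka$ many $s_\al$ lying above $H_{i-1}$. This gives (i) and (ii). A set $S$ as in (iii) satisfies $\mu_i\{\al:s_\al\cap S\ne\emptyset\}\ge\vep^2\ge\de_i^2$, so the subalgebra it generates contains $H_{i-1}$. There are finitely many such $S$, so (iii) holds for a large enough $m_i$. Then (iv) defines $H_i$.

Let $\mathcal F$ consist of the sets $\{i_1<\dots<i_k\}\con\N$ for which there are ordinals $\ga_1>\dots>\ga_k$ with $\ga_l\in H_{i_l}$. This family contains the singletons and is closed under subsets. If all finite subsets of an infinite set were in $\mathcal F$, then K\"onig's lemma would give an infinite decreasing sequence of ordinals, because each $H_i$ is finite. So Pt\'ak's lemma provides $c_1,\dots,c_d\ge0$ with
\begin{equation}\label{ptak}
\sum_{i=1}^dc_i=1,\qquad\sum_{i\in B,\,i\le d}c_i<\vep\quad(B\in\mathcal F).
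\end{equation}
In particular, each $c_i$ is less than $\vep$. Put $\nu=\sum_{i\le d}c_i\mu_i$, $H=H_d$ and $m=\max_{i\le d}m_i$. The means $\mu_i$ have disjoint supports, so
$$x^\nu=\sum_{i\le d}c_i^{1/2}u_i,\qquad f^\nu=\sum_{i\le d}c_i^{1/2}v_i,\qquad\nrm{x^\nu}_\infty\le\vep.$$

Fix $\pi$ and $I$, and write $b_{ik}=|\ip{u_i}{P_I\pi v_k}|$. Both $\sum_{k<i}\nrm{u_k}_1$ and $\sum_{k<i}\nrm{v_k}_1$ are at most $|H_{i-1}|$. Hence (ii) gives $\sum_{k<i}(b_{ik}+b_{ki})\le2^{1-i}\vep$, and
\begin{equation}\label{diag}
|\ip{x^\nu}{P_I\pi f^\nu}|\le2\vep+\sum_{i\le d}c_ib_{ii}.
\end{equation}

\begin{claim}\label{cl1}
If $b_{ii}\ge\vep$, then $\pi[H_{i-1}]\con H_i$ and $H_{i-1}\con\pi[H_i]$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $S=\{\xi\in S_i:\pi\xi\in S_i\}$. Then $\vep\le b_{ii}\le\nrm{P_{\pi[S]}u_i}_2\nrm{P_Sv_i}_2$, and both factors are at most $1$. By (iii) and (iv),
$$H_{i-1}\con h_{m_i}(S)\con H_i\quad\text{and}\quad H_{i-1}\con h_{m_i}(\pi[S])\con H_i.$$
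Since $\pi$ is an $m$-embedding of $H\supseteq H_i$, it maps $h_{m_i}(S)$ onto $h_{m_i}(\pi[S])$.
\end{proof}

Let $B$ be the set of those $i\le d$ for which $b_{ii}\ge\vep$ and $\pi$ is not the identity on $H_i$.

\begin{claim}\label{cl2}
$B\in\mathcal F$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume that $B=\{i_1<\dots<i_k\}$ is non-empty. Pick $\ga_1\in H_{i_1}$ with $\pi\ga_1\ne\ga_1$. By Claim \ref{cl1}, both $\pi$ and $\pi^{-1}$ are defined on $H_{i_l}$ and map it into $H_{i_{l+1}}$, for $l<k$. If $\pi\ga_1<\ga_1$, put $\ga_{l+1}=\pi\ga_l$ for all $l<k$. If $\pi\ga_1>\ga_1$, put $\ga_{l+1}=\pi^{-1}\ga_l$ for all $l<k$. In both cases $\ga_l\in H_{i_l}$, and $\ga_1>\dots>\ga_k$ because $\pi$ is strictly increasing.
\end{proof}

We can now estimate the sum in \eqref{diag}, using $b_{ii}\le1$. The indices with $b_{ii}<\vep$ contribute at most $\vep$. So do the indices in $B$, by Claim \ref{cl2} and \eqref{ptak}. For each remaining $i$ we have $\pi v_i=v_i$. Since $S_1<S_2<\cdots$, at most two of the sets $S_i$ meet both $I$ and its complement, and these contribute at most $2\vep$. For the other remaining indices, $b_{ii}$ is either $0$ or $|\ip{u_i}{v_i}|\le\eta$. The total is at most $\eta+4\vep$, as required.
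\end{proof}

The lemma will be applied in the following form.

\begin{corollary}\label{long}
Let $(t_\al)_{\al<\ka}$ be pairwise disjoint countable subsets of $\ka$. Let $x_\al,f_\al$ be unit vectors of $\Hi$, supported in $t_\al$, with $|\ip{x_\al}{f_\al}|\le\eta$, and let $0<\vep<1$. Then there are a class $K$, means $\nu_\be$ on $\ka$ and vectors $\phi_\be\in K$ $(\be<\ou)$ such that:

\noindent {\rm (a)} The sets $D_\be=\bigcup\{t_\al:\nu_\be(\al)>0\}$ satisfy $\supp\phi_\be\con D_\be$, and $D_\be<D_{\be'}$ for $\be<\be'$.

\noindent {\rm (b)} $\nrm{\phi_\be-f^{\nu_\be}}_2\le\vep$.

\noindent {\rm (c)} $|\ip{x^{\nu_\be}}{\psi}|\le\eta+\vep$ for every $\psi\in K$.
\end{corollary}

\begin{proof}
Put $\de=\vep/9$. Choose finite sets $s_\al\con t_\al$ such that $\bar x_\al=P_{s_\al}x_\al$ and $\bar f_\al=P_{s_\al}f_\al$ are within $\de$ of $x_\al$ and $f_\al$ in $\Hi$. Then $|\ip{\bar x_\al}{\bar f_\al}|\le\eta+\de$.

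At stage $\be<\ou$, the union of the earlier sets $D_{\be'}$ is countable, hence bounded in $\ka$. So $\ka$ many $t_\al$ lie above it. Apply Lemma \ref{coding} to the corresponding $\bar x_\al,\bar f_\al$ and to $\de$, obtaining $\nu=\nu_\be$, $H$ and $m$. Choose $\phi_\be$ in the unit ball of $\Hi$, with coordinates in $\mathbb Q+i\mathbb Q$, supported in $\supp\bar f^\nu$ and within $\de$ of $\bar f^\nu$. Since $\nrm{x^\nu-\bar x^\nu}_2\le\de$ and $\nrm{f^\nu-\bar f^\nu}_2\le\de$, we get (b), and we get (c) for the class $K(H,m,\phi_\be)$. Finally, pass to an uncountable set of stages on which this class is constant.
\end{proof}

\subsection{Averages}
The choice \eqref{growth} lets us produce vectors on which only one of the norms $N_j$ matters.

\begin{definition}
The \emph{$j$-average} of a block sequence $(z_i)_{i=1}^{n_j}$ in $\Hi$ is the vector $2^jn_j^{-1/q_j}\sum_{i=1}^{n_j}z_i$.
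\end{definition}

\begin{proposition}\label{av}
Let $z$ be the $j$-average of $(z_i)_{i=1}^{n_j}$.

\noindent {\rm (a)} $N_k(z)\le2^{-j}\max_iN_k(z_i)$ for every $k\ne j$.

\noindent {\rm (b)} Let $0<\vep\le1$. If $\nrm{z_i}_2\le1$ and $|\ip{z_i}{\psi}|\le\vep$ for all $i$ and all $\psi\in K_j$, then $N_j(z)\le\max\{2^{-j},2\vep^{1/6}\}$.

\noindent {\rm (c)} Suppose that $z_i$ and $\phi_i\in K_j$ are supported in $D_i$, where $D_1<\dots<D_{n_j}$, and that $|\ip{z_i}{\phi_i}|\ge c$ for all $i$. Then $N_j(z)\ge c$.
\end{proposition}

\begin{proof}
Put $y=\sum_iz_i$, so that $N_j(z)=n_j^{-1/q_j}[y]_j$. For $k\ne j$ we have
$$[y]_k\le n_{j-1}\,n_j^{1/q_{j+1}}\max_i[z_i]_k.$$
If $k>j$, this follows from Proposition \ref{norms}(d). If $k<j$, it follows from $[y]_k\le n_k\nrm{y}_2\le n_kn_j^{1/2}\max_i\nrm{z_i}_2$. Now \eqref{growth} gives (a).

For (b), write $p=p_j$, and let $(\psi_l)_{l\le d}$ and $J_l$ be as in the proof of Proposition \ref{norms}(d). By \eqref{two}, $\sum_l|J_l|\le d+2n_j\le3n_j$. The number $|\ip{y}{\psi_l}|$ is bounded both by $\vep|J_l|$ and by $|J_l|^{1/2}$. Hence
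$$\sum_l|\ip{y}{\psi_l}|^p\le\sum_l(\vep|J_l|)^{2-p}|J_l|^{p-1}\le3\vep^{2-p}n_j.$$
Since $(2-p)/p\ge1/3$, we get $|y|_j\le\max\{n_j^{1/2},3\vep^{1/3}n_j^{1/p}\}$. As $\nrm{y}_2\le n_j^{1/2}$, Proposition \ref{norms}(a) gives $[y]_j\le\max\{n_j^{1/2},2\vep^{1/6}n_j^{1/q_j}\}$. Together with \eqref{growth}, this proves (b).

In (c), Proposition \ref{norms}(c) gives $cn_j\le\sum_i|\ip{y}{\phi_i}|\le n_j^{1-1/q_j}[y]_j$.
\end{proof}

For $z\in\X$, let $\rho_j(z)$ be the norm in $E$ of the sequence $(N_k(z))_k$ with its $j$-th term replaced by $0$. Thus $N_j(z)\le\nrm{z}\le N_j(z)+\rho_j(z)$.

\begin{corollary}\label{off}
Let $(z_\be)_{\be<\ou}$ be a block sequence in $\X$, and let $\vep>0$. For every sufficiently large $j$, some subsequence of length $n_j$ has a $j$-average $z$ with $\rho_j(z)\le\vep$.
\end{corollary}

\begin{proof}
Let $\sigma_\be=(N_k(z_\be))_k\in E$. As $E$ is separable, there is $\sigma\in E$ each of whose neighborhoods contains $\sigma_\be$ for infinitely many $\be$. Given $j$, choose $n_j$ indices $\be$ with $\nrm{\sigma_\be-\sigma}_E\le1/n_j$. The coordinatewise maximum of these $\sigma_\be$ is dominated by $|\sigma|+\sum_\be|\sigma_\be-\sigma|$. By Proposition \ref{av}(a), the corresponding average satisfies $\rho_j(z)\le2^{-j}(\nrm{\sigma}_E+1)$.
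\end{proof}

\section{Main properties of the space $\X$}
We shall use the following facts from \cite[Section 5.4]{hmvz}. Subspaces of weakly compactly generated spaces are WLD. Every WLD space $X$ has a biorthogonal system $(v_\al,v_\al^*)$ such that the $v_\al$ span a dense subspace and
\begin{equation}\label{wld}
\{\al:x^*(v_\al)\ne0\}\text{ is countable for every }x^*\in X^*.
\end{equation}

\begin{remark}\label{codim}
Let $X$ be WLD, and let $X_0$ be the common kernel of fewer than $\ka$ functionals on $X$. By \eqref{wld}, $X$ is the closed span of $X_0$ and fewer than $\ka$ further vectors. In particular $X_0\ne\{0\}$ if $X$ has density $\ka$. It follows by recursion that every subspace of $\X$ of density $\ka$ contains $\ka$ many disjointly supported non-zero vectors.
\end{remark}

\subsection{Saturation}

\begin{theorem}\label{sat}
Every infinite dimensional subspace $X$ of $\X$ contains a sequence equivalent to a normalized block sequence of the basis of $E$.
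\end{theorem}

\begin{proof}
Given $d\in\N$, let $j\in\N$ be least with $d\le n_j$. If $j>1$, then $d>n_{j-1}\ge2^{24j}$. So in every case $2^j\le2d^{1/24}$. Apply Proposition \ref{norms}(c) to $d$ of the vectors $e_\xi$. It shows that the $d$-th largest modulus of a coordinate of $x\in\X$ is at most
$$d^{-1/q_j}2^j\nrm{x}\le2d^{-13/24}\nrm{x}.$$
Hence $\X$ is continuously included in $\ell_{15/8}(\ka)$. This last space contains no copy of $\ell_2$, so the norms $\nrm{\cdot}$ and $\nrm{\cdot}_2$ are not equivalent on $X$.

Choose $y_i\in X$ with $\nrm{y_i}=1$ and $\nrm{y_i}_2\to0$. Then $N_j(y_i)\to0$ for each $j$. By a gliding hump argument in $\Z$, a subsequence of $(y_i)$ is equivalent to a normalized sequence of vectors $w_i=(w_{ij})_j\in\Z$ supported on successive finite sets of indices $j$. Since the basis of $E$ is $1$-unconditional, $(w_i)$ is isometrically equivalent to the block sequence $((N_j(w_{ij}))_j)_i$ of $E$.
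\end{proof}

\subsection{Distortion}

\begin{lemma}\label{peak}
Let $X$ be a subspace of $\X$ of density $\ka$, and let $\vep>0$. There are both an even and an odd $j$ for which some $z\in X$ satisfies $\nrm{z}=1$ and $\rho_j(z)\le\vep$.
\end{lemma}

\begin{proof}
Take disjointly supported $x_\al\in X$ $(\al<\ka)$ with $\nrm{x_\al}_2=1$. Apply Corollary \ref{long} with $f_\al=x_\al$, $\eta=1$ and error $1/2$. The vectors $z_\be=x^{\nu_\be}\in X$ satisfy $|\ip{z_\be}{\phi_\be}|\ge1/2$. Take a large $j$ of the desired parity with $K_j=K$. By Corollary \ref{off} and Proposition \ref{av}(c), some $j$-average $z$ of these vectors has $\rho_j(z)\le\vep/2$ and $\nrm{z}\ge N_j(z)\ge1/2$. Now normalize $z$.
\end{proof}

\begin{theorem}\label{dist}
$\X$ is arbitrarily $\ka$-distortable.
\end{theorem}

\begin{proof}
For $\vep>0$, consider the equivalent norm $\tnrm{x}=\vep\nrm{x}+\sup_kN_{2k}(x)$. Let $X$ have density $\ka$, and let $j$ and $z$ be as in Lemma \ref{peak}. If $j$ is even, then $\tnrm{z}\ge\vep+N_j(z)\ge1$. If $j$ is odd, then $\tnrm{z}\le2\vep$.
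\end{proof}

\subsection{Operators}

\begin{theorem}\label{op}
Let $X$ be a subspace of $\X$ and let $T:X\to\X$ be an operator. There is a scalar $\la$ such that the range of $T-\la i_{X,\X}$ has density less than $\ka$.
\end{theorem}

\begin{proof}
Take a maximal family $(x_\al)_{\al\in A}$ in $X$ such that $Tx_\al$ is not a multiple of $x_\al$ and the sets $t_\al=\supp x_\al\cup\supp Tx_\al$ are pairwise disjoint. Normalize so that $\nrm{x_\al}_2=1$.

\begin{claim}
$|A|<\ka$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $|A|=\ka$. In the span of $x_\al$ and $Tx_\al$ choose $f_\al$ with $\nrm{f_\al}_2=1$, $\ip{x_\al}{f_\al}=0$ and $\ip{Tx_\al}{f_\al}>0$. Since $\cf\ka>\omega$, there are $c,C>0$ such that $\ka$ many $\al$ satisfy
$$\ip{Tx_\al}{f_\al}\ge c\quad\text{and}\quad\nrm{Tx_\al}_2\le C.$$
Let $0<\vep<1$, and apply Corollary \ref{long} to these indices, with $\eta=0$. Put $z_\be=x^{\nu_\be}\in X$. The vectors $z_\be$, $Tz_\be$ and $\phi_\be$ are supported in $D_\be$. Moreover $\nrm{z_\be}_2=1$, $\nrm{Tz_\be}_2\le C$ and $\ip{Tz_\be}{f^{\nu_\be}}\ge c$. Thus
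$$|\ip{Tz_\be}{\phi_\be}|\ge c-C\vep,\qquad\text{while}\qquad|\ip{z_\be}{\psi}|\le\vep\quad\text{for all }\psi\in K.$$
Take a large $j$ with $K_j=K$ and $2^{-j}\le\vep$. By Corollary \ref{off}, some subsequence of $(z_\be)$ has a $j$-average $z$ with $\rho_j(z)\le\vep$. Proposition \ref{av}(b) gives $\nrm{z}\le2\vep^{1/6}+\vep$. On the other hand, $Tz$ is the $j$-average of the corresponding vectors $Tz_\be$, so Proposition \ref{av}(c) gives $\nrm{Tz}\ge c-C\vep$. Therefore
$$c-C\vep\le\nrm{T}(2\vep^{1/6}+\vep),$$
which is false for small $\vep$.
\end{proof}

The set $S=\bigcup_{\al\in A}t_\al$ thus has size less than $\ka$. Let $X_0=\{x\in X:P_Sx=P_STx=0\}$. By maximality, $Tx$ is a multiple of $x$ for every $x\in X_0$. By linearity, there is a single $\la$ with $Tx=\la x$ on $X_0$. By Remark \ref{codim}, the range of $T-\la i_{X,\X}$ lies in the closed span of fewer than $\ka$ vectors.
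\end{proof}

\begin{corollary}
$\X$ is $\ka$-HI. In particular, it has no unconditional basic sequence of length $\ka$.
\end{corollary}

\begin{proof}
Let $P$ be the projection of a subspace $X=X_0\oplus X_1$ onto $X_0$ along $X_1$. For each $\la$, the range of $P-\la i_{X,\X}$ contains $X_0$ or $X_1$. So one of them has density less than $\ka$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and of {\rm (i)$\Rightarrow$(ii)} in Theorem \ref{B}]
A hereditarily indecomposable space embeds into none of its proper subspaces \cite{gm}, so the minimal space $M$ contains no such space. By Gowers' dichotomy \cite{g}, $M$ has an infinite dimensional subspace $E$ with an unconditional basis. If $M$ has an equivalent uniformly convex norm, use it on $E$. Make the basis $1$-unconditional by taking the supremum of the norm over all unimodular multipliers, and normalize it. This preserves uniform convexity, since the norms in the supremum are uniformly equivalent and have the same modulus.

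Build $\X$ from this $E$. Every infinite dimensional subspace of $E$ contains a copy of $M$, so Theorem \ref{sat} gives (a). Theorems \ref{op} and \ref{dist} give (b) and (c), and Remark \ref{basic} gives the rest. By Proposition \ref{pairs}, all this applies to $\ka=\ou$.
\end{proof}

The same estimates answer the two questions from \cite{lt}. We take $\ka=\ou$.

\begin{proof}[Proof of Theorem \ref{C}{\rm (a)}]
Let $E=\ell_2$. Let $J:\X\to\Z$ be the diagonal isometry, and let $Q_0$ and $Q_1$ be the projections of $\Z$ onto its even and odd coordinates. By Lemma \ref{peak}, $Q_0J$ and $Q_1J$ are $\ou$-singular. On the uniformly convex space $\X\oplus_2\Z$, define $S_i(x,y)=(0,Q_iJx)$. If $S_i$ were bounded below on a non-separable subspace $V$, then the first coordinate projection would map $V$ isomorphically onto a subspace on which $Q_iJ$ is bounded below. Hence $S_0$ and $S_1$ are $\ou$-singular. Their sum is an isometry on $\X\oplus\{0\}$.
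\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm (b)}]
Let $W=\{0,1,2,3,4\}$, and let $w_j\in W$ be the residue of $j$ modulo $5$. For a polynomial $x(w)=x_0+wx_1+w^2x_2$ with coefficients in $\Hi$, put
$$\nrm{x}_{\Y}=\sup_jN_j(x(w_j)).$$
This dominates a multiple of $\max_i\nrm{x_i}_2$, and the polynomials for which it is finite form a Banach space. Let $\Y$ be the closure of those with coefficients in $c_{00}(\ou)$. It contains a dense continuous image of $\ell_{4/3}(\ou)^3$, so it is weakly compactly generated. By the support of $x$ we mean the union of the supports of its coefficients.

Let $Y$ be the closure of the polynomials of degree at most $1$ with coefficients in $c_{00}(\ou)$. Define $T:Y\to\Y$ by $(Tx)(w)=wx(w)$, so that $\nrm{T}\le4$. Given $\la\in\mathbb C$, let $a$ be a point of $W$ nearest to $\la$. Then $|w-\la|\ge1/2$ for the other $w\in W$. Hence $\nrm{Tx-\la x}_{\Y}\ge\nrm{x}_{\Y}/2$ on the non-separable subspace $\{x\in Y:x(a)=0\}$. So $T-\la i_{Y,\Y}$ is not $\ou$-singular.

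It remains to show that $\Y$ is $\ou$-HI. Let $Y_0$ and $Y_1$ be non-separable subspaces. By Remark \ref{codim}, we can choose non-zero $x_\al\in Y_0$ and $y_\al\in Y_1$ $(\al<\ou)$, all with pairwise disjoint supports. Each of them vanishes at no more than two points of $W$. So, after passing to an uncountable subfamily and rescaling, there is $a\in W$ with
$$\nrm{x_\al(a)}_2=\nrm{y_\al(a)}_2=2^{-1/2}\quad\text{for all }\al.$$
Let $0<\vep<1/4$. Apply Corollary \ref{long} to the sets $t_\al=\supp x_\al\cup\supp y_\al$ and to the orthogonal unit vectors $x_\al(a)-y_\al(a)$ and $f_\al=x_\al(a)+y_\al(a)$. Put $u_\be=x^{\nu_\be}\in Y_0$ and $v_\be=y^{\nu_\be}\in Y_1$. Then
$$|\ip{u_\be(a)}{\phi_\be}|\ge1/4,\qquad\text{while}\qquad|\ip{u_\be(a)-v_\be(a)}{\psi}|\le\vep\quad\text{for all }\psi\in K.$$
There is $C$ such that $\nrm{u_\be-v_\be}_{\Y}\le C$ for infinitely many $\be$. Take $j$ with $K_j=K$, $w_j=a$ and $2^{-j}(C+1)\le\vep$. Let $u\in Y_0$ and $v\in Y_1$ be the $j$-averages of the $u_\be$ and of the $v_\be$ over the same $n_j$ such indices. By Proposition \ref{av}, $\nrm{u}_{\Y}\ge1/4$ and $\nrm{u-v}_{\Y}\le2\vep^{1/6}$. As $\vep$ is arbitrary, $Y_0$ and $Y_1$ do not form a topological direct sum.
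\end{proof}

\section{The possible densities}
In this section $\ka$ is any uncountable cardinal. The implication (ii)$\Rightarrow$(iii) of Theorem \ref{B} is immediate. For the remaining one we use the standard construction of projections in WLD spaces, and then average the projections.

\begin{proof}[Proof of {\rm (iii)$\Rightarrow$(i)} in Theorem \ref{B}]
Let $X$ be as in (iii), with a system $(v_\al,v_\al^*)$ as in \eqref{wld}. Rescale it so that $\nrm{v_\al^*}=1$. The vectors $v_\al$ are then $1$-separated, and we may index them by $\ka$.

For each non-zero finite combination $x=\sum_{i=1}^nr_iv_{\al_i}$ with rational (or complex rational) coefficients, choose a norm-one functional $x^*$ with $x^*(x)=\nrm{x}$. For each tuple $r=(r_i)_{i=1}^n$, choose $n$-ary operations $F_{r,k}$ $(k\in\N)$ whose values at $(\al_1,\dots,\al_n)$ list the set $\{\al:x^*(v_\al)\ne0\}$; the values are arbitrary when $x=0$. Add a surjection $G:\ka\to\ka$ all of whose fibers have size $\ka$. This defines an algebra on $\ka$.

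Let $\mathcal D$ be the set of those $g\in[0,1]^\ka$ for which $v_\al\mapsto g(\al)v_\al$ extends to an operator $T_g$ of norm at most $1$. This can be tested on finite combinations, so $\mathcal D$ is convex and pointwise closed. Let $R$ be a subalgebra. If $x\neq0$ is a rational combination of $(v_\al)_{\al\in R}$ and $y$ is a finite combination of $(v_\al)_{\al\notin R}$, then $\nrm{x}=x^*(x+y)\le\nrm{x+y}$. Thus $1_R\in\mathcal D$.

The range of $T_g-\la\,\mathrm{Id}$ contains every $v_\al$ with $g(\al)\ne\la$. So (iii) implies that
\begin{equation}\label{const}
\text{every $g\in\mathcal D$ is constant outside a set of size less than $\ka$.}
\end{equation}
If $\cf\ka=\omega$, write $\ka$ as the union of an increasing sequence of subalgebras $R_n$ of size less than $\ka$. Then $\sum_n2^{-n}1_{R_n}\in\mathcal D$ takes each value fewer than $\ka$ times, contrary to \eqref{const}. Hence $\cf\ka>\omega$.

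Finally, let $g\in\mathcal C_\ga$. Then $g\in\mathcal D$. A subalgebra omitting $\ga$ is disjoint from $G^{-1}(\ga)$, so $g$ vanishes on this set, which has size $\ka$. By \eqref{const}, the support of $g$ has size less than $\ka$. Lemma \ref{convex} now shows that the algebra is a convex J\'onsson algebra.
\end{proof}

We finish by comparing convex J\'onsson algebras with ordinary ones. The passage from one to the other is an instance of Pt\'ak's lemma at $\ka$, which for general families depends on whether $\ka$ is a caliber of measure algebras; see \cite{hr,bmr}. The first part below rests on the known fact that the cardinals considered there are such calibers. We include the short argument.

\begin{proposition}\label{compare}
{\rm (a)} If $\ka$ is regular and $\theta^{\aleph_0}<\ka$ for all $\theta<\ka$, then every J\'onsson algebra on $\ka$ is a convex J\'onsson algebra.

\noindent {\rm (b)} If $0^\#$ does not exist and $\cf\ka>\omega$, then $\ka$ carries a convex J\'onsson algebra.
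\end{proposition}

\begin{proof}
Suppose that $\cf\ka>\omega$ and that a given algebra is not a convex J\'onsson algebra. By Lemma \ref{convex}, some $g\in\mathcal C_\ga$ is positive at distinct points $\xi_\al$ $(\al<\ka)$. The function $g$ is the barycenter of a Radon probability $\mathbb P$ on $\mathcal R_\ga$. So the sets $B_\xi=\{R\in\mathcal R_\ga:\xi\in R\}$ satisfy $\mathbb P(B_\xi)=g(\xi)$.

(a) Let $\Sigma_\al$ be the $\sigma$-algebra generated by $\{B_{\xi_\be}:\be<\al\}$, and let $u_\al$ be the conditional probability of $B_{\xi_\al}$ given $\Sigma_\al$. If $\cf\al=\ou$, then $u_\al$ is $\Sigma_\be$-measurable for some $\be<\al$. These $\al$ form a stationary set, as $\ka>2^{\aleph_0}$. For each $\be$ there are fewer than $\ka$ many $\Sigma_\be$-measurable real functions. By Fodor's lemma, $u_\al$ equals one function $u$ for all $\al$ in a set $A$ of size $\ka$. For $\al_1<\dots<\al_n$ in $A$, conditioning successively on $\Sigma_{\al_n},\dots,\Sigma_{\al_1}$ gives
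$$\mathbb P(B_{\xi_{\al_1}}\cap\dots\cap B_{\xi_{\al_n}})=\int u^n\,d\mathbb P>0.$$
So every finite subset of $\{\xi_\al:\al\in A\}$ lies in a subalgebra omitting $\ga$. The whole set then generates a proper subalgebra of size $\ka$.

(b) Take the algebra of all operations on $\ka$ definable without parameters in $(L_\ka,\in)$. A proper subalgebra of size $\ka$ has a proper Skolem hull in $L_\ka$, and so yields a non-trivial elementary embedding $L_\ka\to L_\ka$. By Kunen's theorem this implies that $0^\#$ exists, and set forcing does not add $0^\#$ (see \cite[Chapter 18]{jech}). Hence our algebra is a J\'onsson algebra in every ccc extension.

If it is not convex, force with the measure algebra of $\mathbb P$. The set of those $\xi$ for which $B_\xi$ is in the generic filter is a subalgebra omitting $\ga$. So it is forced to have size less than $\ka$. By the ccc and $\cf\ka>\omega$, it is forced to lie in a fixed ground model set of size less than $\ka$. But for every $\al<\ka$, the condition $B_{\xi_\al}$ forces $\xi_\al$ into it, a contradiction.
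\end{proof}

\begin{corollary}
The conditions of Theorem \ref{B} hold at every successor of a regular cardinal. They fail at J\'onsson cardinals and at cardinals of countable cofinality. Moreover:

\noindent {\rm (a)} Under GCH, they hold at a regular uncountable $\ka$ if and only if $\ka$ is not J\'onsson.

\noindent {\rm (b)} If $0^\#$ does not exist, for instance if $V=L$, they hold at $\ka$ if and only if $\cf\ka>\omega$.
\end{corollary}

\begin{proof}
Everything except the sufficiency in (a) follows at once from Theorem \ref{B} and Propositions \ref{pairs} and \ref{compare}(b). Assume GCH, and let $\ka$ be regular and not J\'onsson. If $\ka$ is a successor, then $\ka\not\to[\ka]^2_\ka$ by \cite{ehr}, and Proposition \ref{pairs} applies. Otherwise $\ka$ is strongly inaccessible, and Proposition \ref{compare}(a) applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alt} S. A. Argyros, J. Lopez-Abad and S. Todorcevic, \emph{A class of Banach spaces with few non-strictly singular operators}, J. Funct. Anal. 222 (2005), 306--384.

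\bibitem{bl} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{bmr} P. Borodulin-Nadzieja, M. Marsy and K. Ryduchowski, \emph{Non-separable combinatorial Banach spaces}, arXiv:2610.01919.

\bibitem{cr} M. Cwikel and S. Reisner, \emph{Interpolation of uniformly convex Banach spaces}, Proc. Amer. Math. Soc. 84 (1982), 555--559.

\bibitem{dfjp} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem{day} M. M. Day, \emph{Uniform convexity. III}, Bull. Amer. Math. Soc. 49 (1943), 745--750.

\bibitem{ehr} P. Erd\H os, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.

\bibitem{f1} V. Ferenczi, \emph{Operators on subspaces of hereditarily indecomposable Banach spaces}, Bull. London Math. Soc. 29 (1997), 338--344.

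\bibitem{f2} V. Ferenczi, \emph{A uniformly convex hereditarily indecomposable Banach space}, Israel J. Math. 102 (1997), 199--225.

\bibitem{g} W. T. Gowers, \emph{A new dichotomy for Banach spaces}, Geom. Funct. Anal. 6 (1996), 1083--1093.

\bibitem{gm} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{hmvz} P. H\'ajek, V. Montesinos, J. Vanderwerff and V. Zizler, \emph{Biorthogonal Systems in Banach Spaces}, Springer, 2008.

\bibitem{hr} P. H\'ajek and T. Russo, \emph{An uncountable version of Pt\'ak's combinatorial lemma}, J. Math. Anal. Appl. 470 (2019), 1070--1080.

\bibitem{jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{kr} P. Koszmider and K. Ryduchowski, \emph{Equilateral and separated sets in some Hilbert generated Banach spaces}, arXiv:2301.07413.

\bibitem{lt} J. Lopez-Abad and S. Todorcevic, \emph{A $c_0$-saturated Banach space with no long unconditional basic sequences}, Trans. Amer. Math. Soc. 361 (2009), 4541--4560. Section numbers refer to arXiv:math/0610562.

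\bibitem{lt2} J. Lopez-Abad and S. Todorcevic, \emph{Generic Banach spaces and generic simplexes}, J. Funct. Anal. 261 (2011), 300--386.

\bibitem{mr} B. Maurey and H. P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem{ptak} V. Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math. VII, Amer. Math. Soc., 1963, 437--450.

\bibitem{sh} S. Shelah, \emph{A Banach space with few operators}, Israel J. Math. 30 (1978), 181--191.

\bibitem{ss} S. Shelah and J. Stepr\=ans, \emph{A Banach space on which there are few operators}, Proc. Amer. Math. Soc. 104 (1988), 101--105.

\bibitem{tod} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{w1} H. M. Wark, \emph{A non-separable reflexive Banach space on which there are few operators}, J. London Math. Soc. (2) 64 (2001), 675--689.

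\bibitem{w2} H. M. Wark, \emph{A non-separable uniformly convex Banach space on which there are few operators}, Studia Math. 241 (2018), 241--256.
\end{thebibliography}

\end{document}
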